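\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\overline{\Phi}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bbox}{\hfill $\Box$\medskip}
\newcommand{\pf}{\noindent{\em Proof:} }

\title{Wasserstein Bounds of Every Order for\\ Zero Bias Enhanced Stein Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldstein's theorem for zero bias enhanced Stein couplings bounds the Wasserstein distance of order one between a standardized variable $W$ and the normal $Z$ by the first moments of two error terms. We prove a bound in the Wasserstein distance $d_p$ of every order $p\ge1$, using only the $p$th moments of the same two terms. In particular $d_p(W,Z)\le 15p\,d_p(W,W^*)$ when $W^*$ has the $W$-zero bias distribution. The smallest constant $C_p$ in this inequality satisfies $C_p/p\to c_*=1.535\ldots$, with $c_*$ given in closed form. An application to the combinatorial central limit theorem yields a bound of Lyapunov type for every $p$.
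\end{abstract}

\section{Introduction}

Since its appearance in \cite{St}, Stein's method has become a standard source of explicit error bounds for normal approximation under dependence; see \cite{CGS}. Much of its reach comes from couplings. Each coupling comes with some quantities to be estimated, and with some metrics in which a bound results. For the zero bias coupling the quantities are especially simple, and our aim is to enlarge the collection of metrics.

Throughout, $W$ has mean zero and variance one, and $Z$ is standard normal with density $\varphi$, distribution function $\Phi$ and tail $\bP=1-\Phi$. For $p\ge1$ the Wasserstein distance $d_p(X,Y)$ is the infimum of $\|X-Y\|_p$ over all couplings. It is attained by $(q_X(Z),q_Y(Z))$, where
\[
q_X(t)=\inf\{x:P(X\le x)\ge\Phi(t)\}.
\]

Following \cite{GR}, $W^*$ has the $W$-zero bias distribution when $\E[Wf(W)]=\E[f'(W^*)]$. Here and below, such identities are required for all smooth $f$ with compact support. Goldstein \cite{G22} brought this notion and the Stein couplings of \cite{CR} into one framework. A triple $(W'',W',G)$ on the same space as $W$ is a zero bias enhanced Stein coupling, or zbest coupling, when
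\[
\E[Wf(W)]=\E[G(f(W'')-f(W'))].
\]
Put $D=W''-W'$, assume $GD$ is integrable, and let $W^*=UW''+(1-U)W'$ with $U$ uniform on $[0,1]$ and independent of the triple. Then
\begin{equation}\label{zbest}
\E[Wf(W)]=\E[GDf'(W^*)].
\end{equation}
Zero bias couplings are the case $GD=1$. The main theorem of \cite{G22}, which extends the zero bias bounds of \cite{G04,CGS}, states that
\begin{equation}\label{old}
d_1(W,Z)\le2\E|W^*-W|+\sqrt{2/\pi}\,\E|1-\E[GD|W^*]|,
\end{equation}
and that the Kolmogorov distance is at most $2.03\delta_0+\E|1-\E[GD|W^*]|$ when $|W^*-W|\le\delta_0$. See \cite{CRT} for Kolmogorov bounds with unbounded zero bias couplings.

The proof of \eqref{old} uses the representation of $d_1$ as a supremum over a fixed class of test functions, which is not available when $p>1$. For independent sums, bounds of optimal order in $d_p$ are due to Rio \cite{Rio} for $p\le2$ and to Bobkov \cite{Bob} for all $p$. Ledoux, Nourdin and Peccati \cite{LNP} treat variables with a Stein kernel, which is the case $W^*=W$ of \eqref{zbest}. Liu and Austern \cite{LiA} treat weak dependence. Bonis \cite{Bon} and Fang and Koike \cite{FK} obtain bounds for exchangeable pairs in terms of conditional moments of $W''-W$, the kind of quantity that zero biasing is meant to avoid. We know of no earlier bound on $d_p(W,Z)$ by a multiple of $d_p(W,W^*)$ for any $p>1$.

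Theorem \ref{main} below shows that for every zbest coupling and every $p\ge1$,
\begin{equation}\label{new}
d_p(W,Z)\le15p\,\|W^*-W\|_p+11\sqrt p\,\|1-\E[GD|W^*]\|_p .
\end{equation}
Theorem \ref{sharp} shows that both powers of $p$ are optimal, and finds the best leading coefficient of the first term. In particular, let $C_p$ be the smallest constant such that $d_p(W,Z)\le C_p\,d_p(W,W^*)$ whenever $W^*$ has the $W$-zero bias distribution. Then
\begin{equation}\label{cstar}
\lim_{p\to\infty}\frac{C_p}p=c_*:=e^\alpha=1.535\ldots,\qquad\text{where}\quad
\alpha=\int_0^1\frac{(1-e^{-s})(1-s)}s\,ds=0.4287\ldots .
\end{equation}
The numbers $15$ and $11$ are not optimal, and at $p=1$ one should keep \eqref{old}. We do not determine $C_p$ for fixed $p>1$.

The proof compares the hazard rate of $W^*$ with that of the normal. While the tail of $W$ is at most a constant multiple of the tail of $W^*$, the resulting differential inequality can be integrated by an argument of Garsia \cite{Gar}. We then show that if this comparison of tails first fails at some point, the error terms must be large just before that point, large enough to pay for a trivial estimate beyond it.

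Section \ref{s2} proves \eqref{new} along with a bound on individual quantiles, and gives a first example. Section \ref{s3} proves \eqref{cstar}, and Section \ref{s4} treats the combinatorial central limit theorem.

\section{Zbest couplings in the metric $d_p$}\label{s2}

Fix $p\ge1$. Write $X=W^*$ and $\tau(X)=\E[GD|X]$, and let $\delta,\eta$ be finite numbers with
\[
\|W-X\|_p\le\delta\quad\text{and}\quad\|\tau(X)-1\|_p\le\eta .
\]
We use only the identity $\E[Wf(W)]=\E[\tau(X)f'(X)]$, which is preserved by the reflection $(W,X)\mapsto(-W,-X)$. Positive and negative parts are written $x^+$ and $x^-$.

In proving upper bounds we may assume that $W$ and $X$ have continuous positive densities. Indeed, let $Z'$ be an independent standard normal, and $W_\epsilon=\sqrt{1-\epsilon}\,W+\sqrt\epsilon Z'$. By an independent coin toss, let $(X_\epsilon,\Gamma)$ equal $(\sqrt{1-\epsilon}\,X+\sqrt\epsilon Z',\tau(X))$ with probability $1-\epsilon$, and $(W_\epsilon,1)$ otherwise. The identity for $W$ and Stein's identity for $Z'$ give $\E[W_\epsilon f(W_\epsilon)]=\E[\Gamma f'(X_\epsilon)]$, and the same $\delta$ and $\eta$ remain valid. As $\epsilon\to0$ the quantile functions converge at continuity points. Hence all our bounds pass to the limit, by Fatou's lemma and left continuity.

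Let $g$ be the density of $X$, and
\[
S(x)=P(X>x),\qquad R(x)=P(W>x),\qquad u=R-S,\qquad\rho(x)=\E[W;W>x].
\]
Since the identity involves only marginal laws, we may use the optimal coupling, in which $S(X)=R(W)=\bP(Z)=:\xi$ is uniform. As $\E[Wf(W)]=\int f'\rho$, the integrable function $\rho-\tau g$ is almost everywhere constant, hence zero. So we may take $\tau=\rho/g$, which is continuous and positive.

Let $M=\bP/\varphi$ be the Mills ratio, $h=1/M$ the normal hazard rate, and $b(x)=xM(x)=1+M'(x)$. The formula $M(x)=\int_0^\infty e^{-xs-s^2/2}ds$ shows that $M$ is completely monotone and log-convex. Thus on $[0,\infty)$ the function $h$ increases, $b$ increases from $0$ to $1$, $b'$ decreases from $M(0)=\sqrt{\pi/2}$, and $(1-b)h=-M'/M\le h(0)=\sqrt{2/\pi}$.

For $x\ge0$, Fubini's theorem gives $\E[W(M(x)-M(W));W>x]=\int_x^\infty(1-b)\rho$. Therefore
\begin{align}
M(x)\tau(x)g(x)&=\E[b(W);W>x]+\E[\tau(X)(1-b(X));X>x]\notag\\
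&=S(x)+A(x)+T(x),\label{haz}
\end{align}
where
\[
A(x)=b(x)u(x)+\int_x^\infty b'u\quad\text{and}\quad T(x)=\E[(\tau(X)-1)(1-b(X));X>x].
\]

We compare each half of the law of $X$ with a half normal. Define the increasing function $z$ by $S(x)=2S(0)\bP(z(x))$ for $x\ge0$, and by $1-S(x)=2(1-S(0))\Phi(z(x))$ for $x\le0$. Then $z(0)=0$, we have $z'=M(z)g/S$ on $[0,\infty)$, and given $X>0$ the variable $z(X)$ has the law of $|Z|$.

For $y\ge0$, the excess $z(X)-y$ given $z(X)>y$ has hazard rate $h(y+s)\ge\max\{h(y),h(s)\}$ at $s$. It is thus stochastically smaller than both $|Z|$ and an exponential with mean $M(y)$. Since $\|Z\|_p\le\sqrt p$ and a standard exponential has $L^p$ norm at most $p$,
\begin{equation}\label{tail}
\|(z(X)-y)^+\|_p\le P(z(X)>y)^{1/p}\min\{pM(y),\sqrt p\}.
\end{equation}

The first lemma accounts for the unequal masses of the two halves.

\begin{lemma}\label{center}
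There is a nondecreasing function $N_0$ such that $|z(X)-Z|\le N_0(|Z|)$ and $\|N_0(|Z|)\|_p\le\sqrt p\,(3.53\delta+2.81\eta)$.
\end{lemma}

\pf By reflection assume $\theta:=2S(0)-1\ge0$. Apply \eqref{haz} at $x=0$ to $(W,X)$ and to $(-W,-X)$. The left sides agree because $\E W^+=\E W^-$. As $A(0)=\E[b(W^+)-b(X^+)]$ and $0\le b'\le M(0)$, subtraction gives $\theta\le M(0)\delta+\eta$.

The variable $z(X)$ has distribution function $\Phi(x)-\theta\bP(|x|)$. Hence $z(X)=r_\theta(Z)$, where $r=r_s(t)$ solves $\Phi(r)-s\bP(|r|)=\Phi(t)$. We have $r_0(t)=t$ and $\partial_sr=M(|r|)/(1+s\sgn r)$. This derivative is at most $M(0)/(1-s)$, and at most $M(0)/(1+s)$ once $r>0$. So
\[
0\le r_\theta(t)-t\le\min\Big\{M(0)\log\frac1{1-\theta},\ |t|+M(0)\log2\Big\}.
\]
We may thus take $N_0=2.07\theta$ if $\theta\le2/3$, and $N_0(s)=\theta(1.5s+1.31)$ otherwise. In both cases $\|N_0(|Z|)\|_p\le2.81\sqrt p\,\theta$. \bbox

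For $0<\ell\le1$ define the crossing point
\[
x_\ell=\inf\{x\in\mathbb R:R(x)\ge e^\ell S(x)\}\in(-\infty,\infty].
\]
The next lemma controls $x-z(x)$ everywhere on $[0,\infty)$, and $z(x)-x$ up to the crossing. We use the Maurey--Pisier inequality \cite[Theorem 2.2]{Pis}: for locally Lipschitz $f$,
\begin{equation}\label{MP}
\|f(Z)-\E f(Z)\|_p\le\frac\pi2\|Z\|_p\|f'(Z)\|_p .
\end{equation}

\begin{lemma}\label{linear}
For $x\ge0$ let $B=B_1+B_2$, where
\[
B_1(x)=\int_0^x\frac{A^-+A^+\mathbf 1_{[0,x_\ell)}}S\quad\text{and}\quad B_2(x)=\int_0^x\Big(\frac{|T|}S+|\tau-1|z'\Big).
\]
Then $x-z(x)\le B(x)$ for all $x\ge0$, and $z(x)-x\le B(x)$ for $0\le x\le x_\ell^+$. Moreover
\begin{align*}
\|B_1(X^+)\|_p&\le e^{\ell(1-1/p)}(p+1)\|W^+-X^+\|_p,\\
\|B_2(X^+)\|_p&\le2.83\sqrt p\,\|(\tau(X)-1)\mathbf 1_{X>0}\|_p .
\end{align*}
\end{lemma}

\pf By \eqref{haz},
\[
\tau z'=\frac{M(z)}{M(x)}\Big(1+\frac{A+T}S\Big),
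\]
and the last factor is positive. Since $M$ decreases,
\begin{align*}
1-z'&\le(\tau-1)z'-(A+T)/S\qquad\text{where }x\ge z,\\
z'-1&\le(1-\tau)z'+(A+T)/S\qquad\text{where }x\le z.
\end{align*}
Integrating from the last fixed point of $z$ in $[0,x]$ gives the first two claims.

Write $|W^+-X^+|=\omega(\xi)$, with $\omega=0$ on $[1,\infty)$, and let $\Xi=e^\ell\omega(e^\ell\xi)$. Then
\[
\|\Xi\|_p=e^{\ell(1-1/p)}\|W^+-X^+\|_p\quad\text{and}\quad
\Omega(x):=\E[\Xi;X>x]=\int_0^{e^\ell S(x)}\omega .
\]
Under our coupling $u^-(y)=P(W\le y<X)$ and $u^+(y)=P(X\le y<W)$. Hence for $x\ge0$,
\[
\int_x^\infty u^-\le\int_0^{S(x)}\omega\quad\text{and}\quad\int_x^\infty|u|\le\int_0^{\max\{R(x),S(x)\}}\omega .
\]
Put $k=u^-+u^+\mathbf 1_{[0,x_\ell)}$. Use the first inequality when $x\ge x_\ell$ and the second when $x<x_\ell$. As $b\le1$ and $b'$ decreases, we obtain on $[0,\infty)$
\begin{equation}\label{pot}
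\int_x^\infty k\le\Omega(x)\quad\text{and}\quad A^-+A^+\mathbf 1_{[0,x_\ell)}\le k+b'\Omega .
\end{equation}

Let $B_0(x)=\int_0^xk/S$. We argue as in \cite{Gar}, first truncating $k$ to a bounded interval so that $B_0$ is bounded. The function $B_0^{p-1}$ is nondecreasing, so applying the first part of \eqref{pot} to its level sets gives
\[
\E B_0(X^+)^p=p\int_0^\infty B_0^{p-1}k\le p\,\E[\Xi B_0(X)^{p-1};X>0].
\]
By H\"older's inequality $\|B_0(X^+)\|_p\le p\|\Xi\|_p$, and monotone convergence removes the truncation.

For any $f\ge0$, Minkowski's integral inequality gives $\|\int_0^{X^+}f/S\|_p\le\int_0^\infty fS^{1/p-1}$. Take $f=b'\Omega$, and use $\Omega\le\|\Xi\|_pS^{1-1/p}$ and $\int_0^\infty b'=1$. This term contributes at most $\|\Xi\|_p$, which proves the bound on $B_1$.

Let $\eta_+=\|(\tau(X)-1)\mathbf 1_{X>0}\|_p$. The choice $f=|T|\le(1-b)\eta_+S^{1-1/p}$ contributes at most $\eta_+\int_0^\infty(1-b)=M(0)\eta_+$. Finally, regard $\int_0^x|\tau-1|z'$ as a function of $z\ge0$, and apply \eqref{MP} to its odd extension. This term contributes at most $(\pi/2)\sqrt p\,\eta_+$, and $\pi/2+M(0)<2.83$. \bbox

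We now show that a crossing forces the error terms to be large.

\begin{lemma}\label{cross}
For all real $x$,
\begin{equation}\label{dens}
\tau(x)g(x)\le h(x^+)R(x)+h(0)\big(1+\eta S(x)^{-1/p}\big)S(x).
\end{equation}
If $x_\ell<\infty$, then with $\eta_\ell=\eta S(x_\ell)^{-1/p}$ and $\Lambda=e^\ell h(x_\ell^+)+h(0)(1+\eta_\ell)$,
\begin{equation}\label{cr}
\ell\Big(\frac\ell{p+1}\Big)^{1/p}\le\Lambda\|(W-X)^+\|_p\,S(x_\ell)^{-1/p}+\ell p^{-1/p}\eta_\ell .
\end{equation}
\end{lemma}

\pf We have $\rho(x)\le\rho(x^+)$. The first line of \eqref{haz} at $x^+$, with $b\le1$ and $(1-b)h\le h(0)$, gives
\[
\rho(x)\le h(x^+)R(x)+h(0)\E[\tau(X);X>x].
\]
H\"older's inequality now yields \eqref{dens}. In particular $\tau g\le\Lambda S$ on $(-\infty,x_\ell]$.

By continuity $R(x_\ell)=e^\ell S(x_\ell)$. For $0\le s\le\ell$ define $x(s)$ by $S(x(s))=e^sS(x_\ell)$, so that $-x'(s)=S/g\ge\tau(x(s))/\Lambda$. When $X=x(s)$ we have $\xi\le R(x_\ell)$, and hence $W\ge x_\ell$. Therefore, at that point,
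\[
\Lambda(W-X)\ge\Lambda(x_\ell-x(s))\ge\int_0^s\tau(x(r))\,dr\ge s-s^{1-1/p}\eta_\ell .
\]
The last step is H\"older's inequality, using $d\xi=e^sS(x_\ell)\,ds\ge S(x_\ell)\,ds$. Taking norms in $L^p([0,\ell],ds)$, and using the same comparison of measures, gives \eqref{cr}. \bbox

\begin{theorem}\label{main}
Let $W$ have mean zero and variance one, and let $W^*$ be formed from a zbest coupling as in \eqref{zbest}. For $p\ge1$ put $\delta=\|W^*-W\|_p$ and $\eta=\|1-\E[GD|W^*]\|_p$. Then
\[
d_p(W^*,Z)\le14p\delta+11\sqrt p\,\eta\quad\text{and}\quad d_p(W,Z)\le15p\delta+11\sqrt p\,\eta .
\]
Furthermore, for every real $t$,
\begin{equation}\label{point}
|q_{W^*}(t)-t|\le\bP(|t|)^{-1/p}\big(14p\delta+11\sqrt p\,\eta\big).
\end{equation}
\end{theorem}

\pf Take $\ell=1$, and suppose first that $x_1<\infty$. Let $a=x_1^+$ and $y=\max\{a,z(a)\}$. For $x>a$, Lemma \ref{linear} gives
\[
z(x)-x\le(z(x)-y)+(z(a)-a)^+\le(z(x)-y)^++B(x).
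\]
Thus, for all $x\ge0$,
\[
|x-z(x)|\le N(x):=B(x)+(z(x)-y)^+ .
\]
Put $m=2h(a)\|(W-X)^+\|_pS(x_1)^{-1/p}$. Since $(p+1)^{1/p}\le2$ and $h(0)\le h(a)$, inequality \eqref{cr} gives $1\le(e+1+\eta_1)m+2\eta_1$. It follows that $1\le(e+1)m+2.27\eta_1$: this is trivial if $(e+1)m\ge1$, and otherwise $m<0.27$. That is,
\[
S(x_1)^{1/p}\le2(e+1)h(a)\|(W-X)^+\|_p+2.27\eta .
\]
Now $P(z(X)>y)\le S(x_1)$ and $M(y)h(a)\le1$, so by \eqref{tail},
\[
\|(z(X)-y)^+\|_p\le2(e+1)p\|(W-X)^+\|_p+2.27\sqrt p\,\eta .
\]
If $x_1=\infty$, take $N=B$. In either case, as $e^{1-1/p}(p+1)\le ep$,
\begin{multline*}
\|N(X)\mathbf 1_{X>0}\|_p\le ep\|W^+-X^+\|_p+2(e+1)p\|(W-X)^+\|_p\\
+2.83\sqrt p\,\|(\tau(X)-1)\mathbf 1_{X>0}\|_p+2.27\sqrt p\,\eta .
\end{multline*}

Define $N$ on $(-\infty,0]$ by reflection, and combine the two halves by the triangle inequality in $\ell^p$. Since $|W^+-X^+|^p+|W^--X^-|^p\le|W-X|^p$, we obtain
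\[
\|N(X)\|_p\le(3e+2)p\delta+(2.83+4.54)\sqrt p\,\eta .
\]
By Lemma \ref{center}, $|X-Z|\le N(X)+N_0(|Z|)$, and the norms of these two terms sum to at most $14p\delta+11\sqrt p\,\eta$. This proves the first bound, and the triangle inequality gives the second.

Lastly, $X=q_X(Z)$, and both $N(x)$ and $N_0(|x|)$ are nondecreasing as $x$ moves away from zero. So each of the two terms, as a function of $Z$, is at least its value at $t$ on one of the events $\{Z\ge t\}$, $\{Z\le t\}$. Both events have probability at least $\bP(|t|)$, and Markov's inequality gives \eqref{point}. \bbox

Under the boundedness hypothesis used in \cite{G22} for the Kolmogorov distance, \eqref{point} controls each quantile separately.

\begin{corollary}
If $|W^*-W|\le\delta_0$ almost surely, then for every real $t$,
\[
|q_W(t)-t|\le40(1+t^2)\delta_0+31\sqrt{1+t^2}\,\|1-\E[GD|W^*]\|_{1+t^2}.
\]
\end{corollary}

\pf We have $|q_W-q_{W^*}|\le\delta_0$. Since $h(s)\le h(0)+s$ for $s\ge0$,
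\[
-\log\bP(|t|)\le\log2+h(0)|t|+t^2/2\le1.012(1+t^2).
\]
Apply \eqref{point} with $p=1+t^2$, noting that $e^{1.012}<2.76$. \bbox

Closely related moderate deviation bounds for bounded couplings are in \cite{CFS}, and quantile couplings under other hypotheses are in \cite{Cha,LaA}.

\begin{example}
Let $W=\sum_iY_i$ be a sum of independent mean zero variables whose variances $\sigma_i^2>0$ sum to one. By \cite{GR} one may take $W^*=W-Y_I+Y_I^*$, where $P(I=i)=\sigma_i^2$, each $Y_i^*$ has the $Y_i$-zero bias distribution, and all these variables are independent. Since $\sigma_i^2\E|Y_i^*|^p=\E|Y_i|^{p+2}/(p+1)$ and $\sigma_i^2\E|Y_i|^p\le\E|Y_i|^{p+2}$, Theorem \ref{main} gives
\[
d_p(W,Z)\le30p\Big(\sum_i\E|Y_i|^{p+2}\Big)^{1/p}\qquad\text{for all }p\ge1 .
\]
This recovers the theorem of Rio \cite{Rio} and Bobkov \cite{Bob}, with an explicit constant linear in $p$.
\end{example}

\section{The Optimal Growth Constant}\label{s3}

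The constant $c_*$ comes from the far tail. There, after rescaling, zero biasing acts by integrating the survival function, and a shift by $k$ between $W$ and $W^*$ leads to the delay equation $S'(x)=-S(x-k)$. This equation has the solution $\exp(-e^\ell x)$ when $\ell e^{-\ell}=k$, which is possible only for $k\le1/e$.

With this as motivation, let $\ell_*(k)$ be the smallest root of $\ell e^{-\ell}=k$ for $0<k\le1/e$, and let $\ell_*(k)=\infty$ for $k>1/e$. Set
\[
\chi(k)=1-e^{-\ell_*(k)}\quad\text{and}\quad\Psi(k)=\int_0^k\frac{\chi(r)}r\,dr .
\]
On $(0,1/e]$ the ratio $\chi(k)/k=(e^{\ell_*}-1)/\ell_*$ is increasing and at least one, so $\Psi(k)/k$ increases there. The substitution $r=se^{-s}$ gives $\Psi(1/e)=\alpha$, and hence $\Psi(k)=\alpha+1+\log k$ for $k\ge1/e$. It follows that
\begin{equation}\label{Psi}
\Psi(k)\le c_*k\quad\text{for all }k>0,\qquad\text{and}\qquad\Psi(e^{-\alpha})=1 .
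\end{equation}

The lower bound rests on the following construction, in which $\zeta$ is a standard exponential variable.

\begin{lemma}\label{lower}
Let $\sigma$ be nondecreasing and $\beta$-Lipschitz on $[0,\infty)$, with $\beta\le1/2$, $\sigma(0)=0$ and $\int_0^\infty e^{-\sigma}<\infty$. Then for $p>1$,
\[
C_p+1\ge(1-\beta)\,\frac{\|\int_0^\zeta(1-e^{-\sigma(t)})\,dt\|_p}{\|\sigma(\zeta)e^{-\sigma(\zeta)}\|_p}.
\]
\end{lemma}

\pf Define bounded, continuous, increasing functions by $y(t)=\int_0^te^{-\sigma}$ and $v(t-\sigma(t))=y(t)$. Let $Y=y(\zeta)$ and $V=v(\zeta)$. The density of $Y$ at $y(t)$ is $e^{-t+\sigma(t)}=P(V>y(t))$. With $r=t-\sigma(t)$ we have $\sigma(t)\le\sigma(r)/(1-\beta)$, so
\begin{equation}\label{vy}
0\le v(r)-y(r)=\int_r^te^{-\sigma}\le\frac{\sigma(r)e^{-\sigma(r)}}{1-\beta}.
\end{equation}

We place this pair in the normal tail beyond a level $L\ge2$. Define $\psi$ by $\bP(\psi(s))=e^{-s}\bP(L)$ for $s\ge0$. As $\psi'=M(\psi)$, we have $0\le L(\psi(s)-L)\le s$, and $L(\psi(s)-L)\to s$ as $L\to\infty$. Let $X$ be the odd function of $Z$ that equals $Z$ when $|Z|\le L$, and equals $\psi(y(s))$ when $Z=\psi(s)$. Its density $g$ equals $\varphi$ on $[0,L]$, and
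\[
g(\psi(s))=\bP(L)h(\psi(s))P(V>s).
\]
The logarithmic derivative of $h(\psi(s))$ is $1-b(\psi(s))\le L^{-2}$, while the hazard rate of $V$ is at least $1-\beta$. Thus $g$ is continuous and nonincreasing on $[0,\infty)$.

Let $W$ be symmetric, with law $-dg(x)/x$ on $(0,\infty)$ and the remaining mass at zero. Integration by parts gives
\begin{equation}\label{Wtail}
P(W>x)=g(x)/x-\E[X^{-2};X>x]\qquad\text{for }x>0 .
\end{equation}
For $x\le L$ this equals $\bP(x)-m_L$, where $m_L=\E[X^{-2}-Z^{-2};Z>L]\in[0,\bP(L)/L^2]$. So the mass at zero is $2m_L\ge0$, and $W$ is well defined. Since $\E[W;W>x]=g(x)$, the variable $W$ has variance one and $X$ has the $W$-zero bias distribution.

Take $W=q_W(Z)$. On $\{0<Z\le L\}$ we have $W\ge0$ and $0\le\Phi(Z)-\Phi(W)\le m_L$, so $0\le X-W\le m_L/\varphi(Z)$. As $m_L/\varphi(L)\le L^{-3}$, this event contributes at most
\[
m_L^p\int_0^L\varphi^{1-p}\le L^{2-3p}\bP(L)=o(L^{-p}\bP(L))
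\]
to $\E|W-X|^p$. On $\{Z>L\}$ we have $L-L^{-3}\le W\le\psi(\sup y)$, and \eqref{Wtail} gives $P(W>\psi(s))/\bP(L)\to P(V>s)$. Hence at $Z=\psi(s)$ the variables $L(W-L)$ and $L(X-L)$ converge boundedly to $v(s)$ and $y(s)$. By dominated convergence,
\[
\|W-X\|_p^p\sim2\bP(L)L^{-p}\|V-Y\|_p^p\quad\text{and}\quad d_p(X,Z)^p\sim2\bP(L)L^{-p}\|\zeta-Y\|_p^p .
\]
Now use $d_p(X,Z)\le(C_p+1)\|W-X\|_p$ and \eqref{vy}. \bbox

\begin{theorem}\label{sharp}
For every $c>c_*$ there is a constant $K$, depending only on $c$, such that for all zbest couplings and all $p\ge1$,
\begin{equation}\label{opt}
d_p(W,Z)\le(cp+K)\|W^*-W\|_p+K\sqrt p\,\|1-\E[GD|W^*]\|_p .
\end{equation}
No such $K$ exists when $c<c_*$, even for zero bias couplings, and $C_p/p\to c_*$. The factor $\sqrt p$ cannot be replaced by one that is $o(\sqrt p)$.
\end{theorem}

\pf \emph{Upper bound.} Choose $\varepsilon\in(0,1/4]$ with $c_\varepsilon:=c_*e^\varepsilon/(1-2\varepsilon)<c$. Below, $K$ denotes constants depending only on $\varepsilon$. By Theorem \ref{main} we may assume that $\delta>0$ and that $p$ is large, in particular that $(\varepsilon/(p+1))^{1/p}\ge1-\varepsilon$.

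We use the notation of Section \ref{s2}, with $B_1,B_2$ formed at level $\ell=\varepsilon$. Regard $x\ge0$ and $z=z(x)$ as functions of $t=-\log S(x)\ge t_0:=-\log S(0)$, so that $dx/dt=S/g$ and $dz/dt=1/h(z)$. Put
\[
\lambda(t)=\frac{\delta e^{t/p}}{1-2\varepsilon},\qquad H(t)=h(z)+1,\qquad\kappa(t)=H(t)\lambda(t).
\]
Both $H$ and $\kappa$ increase. Let $t_a,t_b,t_c$ be the first times $t\ge t_0$ at which, respectively, $\kappa\ge\varepsilon e^{-\varepsilon}$, $\kappa\ge1/e$ and $\eta e^{t/p}\ge\varepsilon$. We allow $t_c=\infty$.

We claim that if $t<t_c$, $x\le z$, $\ell\in[\varepsilon,1]$ and $\kappa(t)<\ell e^{-\ell}$, then
\begin{equation}\label{claim}
x<x_\ell\quad\text{and}\quad\frac{dx}{dt}\ge\frac{\tau e^{-\ell}}H .
\end{equation}
Suppose instead that $x_\ell\le x$. Then $\eta_\ell\le\varepsilon$, and $\Lambda\le e^\ell H$ because $h(0)(1+\varepsilon)<1$. So \eqref{cr} gives $\ell(1-\varepsilon)\le e^\ell H\delta e^{t/p}+\ell\varepsilon$, that is, $\kappa(t)\ge\ell e^{-\ell}$, a contradiction. The second assertion then follows from \eqref{dens}.

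By \eqref{claim} with $\ell=\varepsilon$ and Lemma \ref{linear}, we have $|x-z|\le B(x)$ for $t\le\min\{t_a,t_c\}$. For $t_a<t<t_c$ with $x\le z$, we have $dx/dt\ge\tau(1-\chi(\kappa))/H$. This follows on letting $\ell\downarrow\ell_*(\kappa)$ in \eqref{claim} if $t<t_b$, and is trivial if $t>t_b$. At such times, therefore,
\[
\frac{d(z-x)}{dt}\le\frac{\chi(\kappa)}H+\frac{|1-\tau|}{h(z)}+\frac1{h(z)H}.
\]
After $t_c$, the difference $z-x$ increases by no more than $z$ does. Define $J(t)=0$ for $t<t_a$, and
\[
J(t)=B_1(x(t_a))+\int_{t_a}^t\frac{\chi(\kappa(s))}{H(s)}\,ds\qquad\text{for }t\ge t_a .
\]
Integrating, and using Lemma \ref{linear} where $x>z$, we find for all $t\ge t_0$ that
\begin{equation}\label{dec}
|x-z|\le\max\{B_1(x),J(t)\}+B_2(x)+\frac{(z-z(t_a))^+}{H(t_a)}+(z-z(t_c))^+ .
\end{equation}
The variable $-\log S(X)$ is standard exponential. By \eqref{tail} and the definitions of $t_a$ and $t_c$, the last two terms have $L^p$ norms at most $K\sqrt p\,\delta$ and $\sqrt p\,\eta/\varepsilon$. Lemma \ref{linear} bounds $B_1$ and $B_2$, so only $J$ remains.

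Fix $t\ge t_a$ and let $H_*=H(\min\{t,t_b\})$. For $t_a<s<t$ with $s\neq t_b$,
\[
\frac{\chi(\kappa(s))}{H(s)}\le\frac{\chi(H_*\lambda(s))}{H_*}.
\]
For $s<t_b$ this holds because $\kappa(s)\le H_*\lambda(s)\le1/e$ and $\chi(k)/k$ increases on $(0,1/e]$. For $s>t_b$ both numerators equal one and $H(s)\ge H_*$.

If $t_a=t_0$ then $B_1(x(t_a))=0$. Otherwise $H_*\lambda(s)\le1/e$ for $s\le t_a$. Markov's inequality for the increasing function $B_1$, followed by $\chi(k)\ge k$, then gives
\[
B_1(x(t_a))\le e^\varepsilon(p+1)\lambda(t_a)\le e^\varepsilon\frac{p+1}p\int_{-\infty}^{t_a}\frac{\chi(H_*\lambda(s))}{H_*}\,ds .
\]
Since $\int_{-\infty}^t\chi(H_*\lambda(s))\,ds=p\Psi(H_*\lambda(t))$, in both cases
\[
J(t)\le e^\varepsilon(p+1)\lambda(t)\frac{\Psi(k)}k,\qquad\text{where }k=H_*\lambda(t).
\]
Now $\lambda(t)^pe^{-t}$ is constant, and $t_b-t_a\le Kp$ because $\kappa(t)e^{-t/p}$ increases. For $t>t_b$ we have $k\ge1/e$ and $dt=p\,dk/k$. So by \eqref{Psi},
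\[
\int_{t_a}^\infty\Big(\frac{\Psi(k)}k\Big)^pdt\le Kp\,c_*^p+p\,c_*^{p-1}\int_{1/e}^\infty\frac{\Psi(k)}{k^2}\,dk\le Kp\,c_*^p .
\]
Hence the maximum in \eqref{dec} has $L^p$ norm at most $(Kp)^{1/p}c_\varepsilon(p+1)\delta$. Including the negative half line costs a factor $2^{1/p}$, and with Lemma \ref{center} we arrive at
\[
d_p(W,Z)\le(Kp)^{1/p}c_\varepsilon(p+1)\delta+K\sqrt p\,(\delta+\eta).
\]
The coefficient of $\delta$ is less than $cp$ for large $p$, which proves \eqref{opt}.

\emph{Lower bound.} For $n\ge2$, let $\sigma_n$ be the largest $n$-Lipschitz function on $[0,\infty)$ with $\sigma_n(0)=0$ and $\sigma_n(s)\le\ell_*(e^{s-n})$. It is nondecreasing and eventually has slope $n$. It satisfies $\sigma_n(s)e^{-\sigma_n(s)}\le\min\{e^{s-n},1\}$, and $\sigma_n(n+s)\to\ell_*(e^s)$ as $n\to\infty$ for each $s\ne-1$.

For $p\ge2n$ apply Lemma \ref{lower} with $\sigma(t)=\sigma_n(t/p)$ and $\beta=n/p$. The denominator is at most $(pn+1)^{1/p}e^{-n}$. Restricting to $\zeta>p(n-\alpha)$ shows that the numerator is at least $pe^{\alpha-n}\int_0^{n-\alpha}(1-e^{-\sigma_n})$. Let $p\to\infty$ and then $n\to\infty$. Fatou's lemma and \eqref{Psi} give
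\[
\liminf_{p\to\infty}\frac{C_p}p\ge e^\alpha\int_{-\infty}^{-\alpha}\chi(e^s)\,ds=e^\alpha\Psi(e^{-\alpha})=c_* .
\]
This excludes $c<c_*$, and together with \eqref{opt} shows that $C_p/p\to c_*$.

\emph{The factor $\sqrt p$.} Let $Y$ have density $|y|/6$ on $[-\sqrt6,\sqrt6]$, and let $W=UY$. Then $W$ has density $(\sqrt6-|w|)/6$ on that interval, and variance one. The triple $(Y,0,(\sqrt6-|Y|)\sgn Y)$ is a zbest coupling with $W^*=W$ and $0\le GD\le3/2$. On the other hand $d_p(W,Z)\ge\|Z\|_p-\sqrt6$, which is asymptotic to $\sqrt{p/e}$. \bbox

\section{The Combinatorial Central Limit Theorem}\label{s4}

Let $n\ge4$, and let $(a_{ij})$ be a real $n\times n$ array with zero row and column sums and $\sum_{i,j}a_{ij}^2=n-1$. For a uniform random permutation $\pi$ of $[n]=\{1,\ldots,n\}$, the sum $W=\sum_ia_{i\pi(i)}$ has mean zero and variance one. A bound on $d_1(W,Z)$ in terms of $\sum|a_{ij}|^3$ was proved in \cite{G07}, using the zero bias coupling of \cite{G05}. That coupling, which we recall in the proof, now gives the corresponding bound for every $p$.

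\begin{theorem}\label{comb}
For all $p\ge1$,
\[
d_p(W,Z)\le240p\Big(\frac4{n-1}\sum_{i,j}|a_{ij}|^{p+2}\Big)^{1/p}.
\]
\end{theorem}

\pf Let $\Delta(i,j,k,l)=a_{ik}+a_{jl}-a_{il}-a_{jk}$, whose squares sum to $4n^2(n-1)$. Composing $\pi$ with a uniform transposition gives an exchangeable pair $(W,W'')$ with $\E[W''|W]=(1-2/(n-1))W$. By \cite{GR}, biasing this pair by $(W''-W)^2$ and interpolating uniformly yields the zero bias distribution.

To realize the biased pair, choose $(I,J,K,L)$ independently of $\pi$ with probabilities proportional to $\Delta^2$; in particular $I\ne J$ and $K\ne L$. Swap the values $\pi(I)$ and $K$ to obtain $\pi_1$, and then swap the values $\pi_1(J)$ and $L$ to obtain $\pi^\dagger$. Given the four indices, $\pi^\dagger$ is uniform subject to $\pi^\dagger(I)=K$ and $\pi^\dagger(J)=L$. Let $\pi^\ddagger$ be $\pi^\dagger$ with its values at $I$ and $J$ exchanged. Then
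\[
W^*=U\sum_ia_{i\pi^\dagger(i)}+(1-U)\sum_ia_{i\pi^\ddagger(i)}
\]
has the $W$-zero bias distribution.

The three permutations $\pi,\pi^\dagger,\pi^\ddagger$ agree off $\{I,J,\pi^{-1}(K),\pi^{-1}(L)\}$, and each maps this set onto $\{\pi(I),\pi(J),K,L\}$. So $|W^*-W|\le\sum|a_{rs}|$, summed over the sixteen pairs with $r$ from the first list and $s$ from the second.

Let $\E_0$ denote expectation when $(I,J,K,L)$ is instead uniform on $[n]^4$ and independent of $\pi$. Under that law each of the sixteen pairs is uniform on $[n]^2$. By the inequalities of H\"older and Minkowski,
\[
\E|a_{rs}|^p=\frac{n^2}{4(n-1)}\E_0\big[\Delta^2|a_{rs}|^p\big]\le\frac{n^2}{4(n-1)}\cdot\frac{16}{n^2}\sum_{i,j}|a_{ij}|^{p+2}.
\]
Summing the sixteen norms and applying Theorem \ref{main} with $\eta=0$ completes the proof. \bbox

With $a=\max|a_{ij}|$, Theorem \ref{comb} implies $d_p(W,Z)\le960pa$. Fang and Koike \cite{FK}, who also allow random entries, obtain a bound of order $(p\sqrt n+p^{5/2})a^2$ for $p\ge2$. Since $a\le\sqrt{2n}\,a^2$, the present bound is never of larger order for deterministic arrays. It is of smaller order when $a\sqrt n\to\infty$, as for sparse arrays.

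\end{document}
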